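\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{mathtools}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\Id}{Id}
\newcommand{\diamd}{\overrightarrow{\mathrm{diam}}}
\newcommand{\F}{\mathbb{F}}

\title{On a quadratic bound for the orbital diameter of primitive affine groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
	Let \( G \) be an irreducible linear group on \( V \simeq \F_p^d \) whose order is divisible by the prime \( p \).
	Skresanov showed, with the help of Weil's bound for exponential sums, that every nondiagonal orbital graph of the affine group \( VG \)
	has directed diameter at most \( 9d^3 \). We give a short elementary proof, which also lowers the bound to \( 2d(d-1) \).
	The new bound is optimal up to a constant factor.
\end{abstract}

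\section{Introduction}

Let \( H \) be a permutation group on a finite set \( \Omega \). Each orbit of \( H \) on \( \Omega \times \Omega \) is the arc set
of a directed graph on \( \Omega \), called an \emph{orbital graph}; the graph is \emph{nondiagonal} if it has no loops.
By a theorem of Higman~\cite{Higman}, a transitive group is primitive precisely when all its nondiagonal orbital graphs are strongly connected.
The \emph{directed diameter} of such a graph is the least \( m \) such that any vertex can be reached from any other by a directed path of length at most~\( m \).

We are concerned with primitive \emph{affine} groups. Here \( \Omega \) is a vector space \( V \) of dimension \( d \) over the prime field \( \F_p \),
and \( H = VG \) is generated by the translations and an irreducible group \( G \leq \mathrm{GL}(V) \), which we let act on the right.
The nondiagonal orbital graphs of \( VG \) correspond to the nonzero orbits \( \mathcal{O} \) of \( G \) on \( V \):
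an arc goes from \( u \) to \( u' \) when \( u' - u \in \mathcal{O} \).
The largest directed diameter of these graphs is denoted by \( \diamd(V, G) \).

Families of primitive groups of bounded orbital diameter were studied by Liebeck, Macpherson and Tent~\cite{LMT}, who were motivated by model theory.
For affine groups, explicit upper bounds were given by Mar\'oti and Skresanov~\cite{MS}, and lower bounds for almost quasisimple \( G \) by Rekv\'enyi~\cite{Re}.

Skresanov~\cite[Theorem~1]{Sk} proved that \( \diamd(V, G) \leq 9d^3 \) whenever \( p \) divides \( |G| \), and raised the possibility of a quadratic bound.
Later Mar\'oti and Skresanov~\cite[Corollary~1.2]{MS2} used the classification of finite simple groups to obtain a bound of the form \( Cd^2 \)
when some composition factor of \( G \) has order divisible by \( p \) and is not of Lie type in characteristic~\( p \)
(their bound gets stronger as the \( p \)-parts of such factors grow).
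We prove a quadratic bound under the original hypothesis of~\cite{Sk}.

\begin{theorem}\label{main}
	Let \( p \) be a prime and let \( G \) be an irreducible linear group on \( V \simeq \F_p^d \) of order divisible by \( p \).
	Then the primitive affine group \( VG \) satisfies
	\[ \diamd(V, G) \leq 2d(d-1). \]
	In particular, \( \diamd(V, G) \leq 9d^3 \).
\end{theorem}

The factor \( 2 \) cannot be replaced by anything smaller than \( 1/2 \). Indeed, if \( d = p \) is odd and \( G = C_2 \wr C_p \) acts on \( \F_p^p \)
by signed cyclic shifts, then \( \diamd(V, G) = d(d-1)/2 \), see~\cite[Proposition~7.1]{MS}.

Our proof starts as the one in~\cite{Sk} does: the binomial expansion of the powers of an element of order \( p \) exhibits a polynomial curve inside each nonzero orbit.
In~\cite{Sk} one then finds an affine line in a sumset of this curve, and adds up \( d \) images of the line whose directions form a basis, as in~\cite[Lemma~2.2]{MS}.
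Finding the line is the hard step. It uses a theorem of Linnik and Karatsuba on systems of power sums, which rests on Weil's bound,
and the primes \( p < 9d^2 \) are treated separately. We omit this step and add up images of the curve itself.
The resulting equations have diagonal leading forms in disjoint sets of variables, so their solvability follows from one multinomial coefficient being nonzero modulo~\( p \).
The argument is the same for all primes and needs no exponential sums.

The method for solving the equations is not new. It goes back to Chevalley~\cite{Ch}, and is an instance of Alon's Combinatorial Nullstellensatz~\cite{Alon}.
For a single equation, Lemma~\ref{system} below is contained in a theorem of Felszeghy~\cite{Fe}, later generalized by Sun~\cite{Sun},
and we carry their argument over to systems. The proof is given in full, so none of these results is assumed.

\section{Proof of the main result}

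For \( \Delta \subseteq V \), let \( m \cdot \Delta \) be the set of all sums of \( m \) elements of \( \Delta \), with repetitions allowed.
If \( m \cdot \mathcal{O} = V \), then the orbital graph corresponding to \( \mathcal{O} \) has directed diameter at most~\( m \).
Irreducibility of \( G \) will be used only through the fact that every nonzero orbit spans~\( V \).

In the following lemma the terms of lower degree may involve any of the variables.

\begin{lemma}\label{system}
	Let \( 1 \leq k < p \), and let \( F_1, \dots, F_d \) be polynomials over \( \F_p \) in the variables \( x_{ij} \), \( 1 \leq i \leq d \), \( 1 \leq j \leq 2k \), such that
	\[ F_i = x_{i,1}^k + \dots + x_{i,2k}^k + (\text{terms of degree less than } k). \]
	Then the map \( (F_1, \dots, F_d) \colon \F_p^{2kd} \to \F_p^d \) is surjective.
\end{lemma}
\begin{proof}
	Let \( b_1, \dots, b_d \in \F_p \). By Fermat's little theorem, the polynomial
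	\[ P = \prod_{i=1}^d \bigl( (F_i - b_i)^{p-1} - 1 \bigr) \]
	vanishes at every point of \( \F_p^{2kd} \) where some \( F_i \) differs from \( b_i \). So it suffices to find a point where \( P \) does not vanish.

	Put \( r = \lfloor (p-1)/k \rfloor \geq 1 \). As \( p - 1 < k(r+1) \leq 2kr \), we can write \( p - 1 = r_1 + \dots + r_{2k} \) with integers \( 0 \leq r_j \leq r \).
	The homogeneous part of \( P \) of highest degree is \( \prod_i (x_{i,1}^k + \dots + x_{i,2k}^k)^{p-1} \), and it contains the monomial
	\[
		M = \prod_{i,j} x_{ij}^{k r_j} \quad \text{with coefficient} \quad \left( \frac{(p-1)!}{r_1! \cdots r_{2k}!} \right)^{d} \neq 0 \ \text{ in } \F_p.
	\]
	All exponents in \( M \) are at most \( kr < p \).

	Now replace factors \( x_{ij}^p \) by \( x_{ij} \) in the monomials of \( P \) for as long as possible. This preserves the values of \( P \) on \( \F_p^{2kd} \).
	It also preserves the coefficient of \( M \), since \( M \) is not altered and every altered monomial drops to a degree below \( \deg P = \deg M \).
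	We arrive at a nonzero polynomial of degree less than \( p \) in each variable. By induction on the number of variables, such a polynomial takes a nonzero value over~\( \F_p \).
\end{proof}

\noindent\textit{Proof of Theorem~\ref{main}.}
Fix a nonzero orbit \( \mathcal{O} \) of \( G \). Take \( A \in G \) of order \( p \) and put \( N = A - \Id \).
Then \( N \neq 0 \) and \( N^p = A^p - \Id = 0 \); being nilpotent, \( N \) also satisfies \( N^d = 0 \).
Since \( \mathcal{O} \) spans \( V \), there is \( v \in \mathcal{O} \) with \( vN \neq 0 \).
Let \( k \) be the largest integer with \( vN^k \neq 0 \), so that \( 1 \leq k < \min \{ p, d \} \).

Because \( k < p \), the expression
\[ f(x) = \sum_{t=0}^k \binom{x}{t} vN^t \]
is a polynomial in \( x \) with coefficients in \( V \). It has degree \( k \) and leading coefficient \( w = vN^k / k! \neq 0 \).
For \( x = 0, \dots, p-1 \) the binomial theorem gives \( f(x) = v(\Id + N)^x = vA^x \). Hence \( f(\F_p) \subseteq \mathcal{O} \).

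The orbit of \( w \) spans \( V \), so we can choose \( B_1, \dots, B_d \in G \) for which \( wB_1, \dots, wB_d \) is a basis of \( V \).
Consider the polynomial map \( \F_p^{2kd} \to V \) given by
\[
	\sum_{i=1}^d \sum_{j=1}^{2k} f(x_{ij}) B_i
	= \sum_{i=1}^d (x_{i,1}^k + \dots + x_{i,2k}^k)\, wB_i + (\text{terms of degree less than } k).
\]
The left-hand side shows that its values lie in \( 2kd \cdot \mathcal{O} \).
The right-hand side shows that its coordinates in the basis \( wB_1, \dots, wB_d \) satisfy the hypothesis of Lemma~\ref{system}, so it is surjective.
Thus \( 2kd \cdot \mathcal{O} = V \), and the orbital graph corresponding to \( \mathcal{O} \) has directed diameter at most \( 2kd \leq 2d(d-1) \). \qed

\end{document}
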